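\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Plasmonic eigenvalue problem for random composites]{Plasmonic eigenvalue problem for random composites: absence of Anderson localization}
\author{Claude}
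\date{Autonomous unpublished manuscript}

\begin{abstract}
We study plasmons in an infinite array of smooth inclusions with independent random shapes in $\R^d$, $d\ge2$. We prove that almost surely there is no plasmon of finite energy, at any permittivity other than $0$ and $-1$. Equivalently, the Neumann--Poincar\'e operator of the array has purely continuous spectrum away from the points $0$ and $1$. The result concerns the full transmission problem, and it holds at every volume fraction and every strength of disorder.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a union of disjoint inclusions with boundary $\Gamma$ and relative permittivity $\epsilon_r$. A plasmon of finite energy is a nonconstant potential $u$ with $\int_{\R^d}|\nabla u|^2<\infty$ and
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u=0 &\text{in }\R^d\setminus\Gamma,\\
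u^{\rm int}=u^{\rm ext} &\text{on }\Gamma,\\
\partial_n^{\rm ext}u=\epsilon_r\,\partial_n^{\rm int}u &\text{on }\Gamma.
\end{cases}
\end{equation}
Plasmons correspond to eigenvectors of the Neumann--Poincar\'e (NP) operator of $\Gamma$, with eigenvalue $(\epsilon_r+1)/(\epsilon_r-1)$. If $\Omega$ is bounded and smooth, this operator is compact. Perfekt \cite{Per} proved that a corner changes the spectral type: it creates absolutely continuous spectrum, because energy can escape into the vertex.

In an infinite composite, energy can also escape to infinity. Periodic arrays are treated by Bloch waves \cite{BDT}. For random arrays, whose effective permittivity has a similar spectral representation \cite{GP}, the basic question is whether disorder traps the energy, that is, whether plasmons undergo Anderson localization. We show that they do not.

Our model is the following. Let $Q=(-\frac12,\frac12)^d$, let $U\Subset Q$ be a concentric cube, and let $D\Subset U$ be a $C^\infty$ domain with connected exterior. Given vector fields $\Theta_j\in C_c^\infty(U;\R^d)$, put
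$$\Psi_t=\mathrm{id}+\sum_{j\ge1}t_j\Theta_j,\qquad t\in[-1,1]^{\mathbb N}.$$
We make three assumptions.
\begin{itemize}
\item[(H1)] $\sum_j\|\Theta_j\|_{C^k}<\infty$ for every $k$, and every $\Psi_t$ is a diffeomorphism.
\item[(H2)] For every $t$, the normal velocities $\nu_j=(\Theta_j\circ\Psi_t^{-1})\cdot n$ span a dense subspace of $C(\partial\Psi_t(D))$.
\item[(H3)] The $t_j$ are independent, and each has a density which is continuous on $(-1,1)$.
\end{itemize}
Let $\omega=(\omega_x)_{x\in\Z^d}$ be independent copies of $t$, and let
$$\Omega=\bigcup_{x\in\Z^d}\bigl(x+\Psi_{\omega_x}(D)\bigr).$$
Assumption (H2) says that the shape fluctuates in all directions. The fluctuations may be as small as we like.

\begin{mainthm}\label{thm:A}
Let $d\ge2$ and assume {\rm(H1)--(H3)}. Almost surely, there is no $\epsilon_r\in\C\setminus\{0,-1\}$ for which \eqref{eq:problem} has a nonconstant solution of finite energy.
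\end{mainthm}

The null set does not depend on $\epsilon_r$. This matters, since the eigenvalues of a localized system move with $\omega$.

To restate the result, let $\mathcal E$ be the closure in $L^2$ of the gradients of single layer potentials of smooth charges on finitely many inclusions, with total charge zero if $d=2$. The NP operator $K^*$ is the self-adjoint operator on $\mathcal E$ with quadratic form
$$\int_{\R^d\setminus\Omega}|\nabla u|^2-\int_\Omega|\nabla u|^2 .$$
For bounded $\Omega$ this is the usual integral operator in the energy norm \cite{KPS}, normalized as in \cite{Per}. The potentials which are constant on each inclusion give the trivial eigenvalue $1$.

\begin{mainthm}\label{thm:B}
Under the same assumptions, almost surely $\sigma_p(K^*,\mathcal E)\subset\{0,1\}$, and the continuous subspace of $K^*$ is nontrivial.
\end{mainthm}

Localization of plasmons has been debated in physics for several models of random composites. It is the basis of the theory of field enhancement of Sarychev, Shubin and Shalaev \cite{SSS}. Stockman, Faleev and Bergman \cite{SFB} argued that not all modes can be strongly localized, and observed very different localization lengths at nearby frequencies. Markel \cite{Mar} stressed that algebraic tails do not rule out localization, the correct criterion being square integrability. See also the numerical study \cite{MCG}. For our model, Theorem~\ref{thm:A} excludes localization in this weakest sense.

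The mechanism goes back to Anderson \cite{And} and Levitov \cite{Lev}. Dipole fields decay like $|x|^{-d}$, so a localized mode should find resonant partners at infinitely many scales. Aizenman and Warzel \cite{AW} made resonance counting into a criterion for continuous spectrum. Their criterion requires lower bounds for tunnelling amplitudes through the disordered medium at real energies, and obtaining information of this kind is our main difficulty.

The exponent $d$ is critical. Lattice models with hopping $O(|x|^{-r})$, $r>d$, localize at strong disorder \cite{AM,JS}, and Jiang and Shi \cite{JS} conjecture that this can fail at $r=d$. Localization also holds for random capacitance operators of resonator crystals, whose couplings decay exponentially \cite{AFJQU}, and it is reported in \cite{OAI} for the planar Anderson model at every disorder. We know of no earlier theorem that excludes point spectrum for the NP operator of a random medium.

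\begin{example}[Rough spheres]
Let $(Y_j)$ be a basis of real spherical harmonics, let the $t_j$ be uniform on $[-1,1]$, and let $c_j>0$ be small and rapidly decreasing. The particles with boundary
$$r=r_0+\sum_j c_jt_jY_j,\qquad 0<r_0<\tfrac12,$$
satisfy (H1)--(H3), with radial fields $\Theta_j$. A ball in $\R^3$ has the NP eigenvalues $\frac13,\frac15,\frac17,\dots$. For small $r_0$ the particles are weakly coupled and their eigenvalues are randomly detuned, which is the regime where localization would be most expected. By Theorem~\ref{thm:B}, all of these eigenvalues dissolve into continuous spectrum.
\end{example}

\section{Layout and proof strategy}

Section~\ref{sec:prelim} collects facts about the resolvent $G(z)$, shape derivatives, homogenization and random submatrices. From Section~\ref{sec:res} on we suppose that Theorem~\ref{thm:A} is false.

In Section~\ref{sec:res} we show that one inclusion can then be tuned to produce an eigenvalue at any point of a random set $\Sigma$ of positive length. This step plays the role of the Simon--Wolff criterion \cite{SW}, which is unavailable because a change of shape has infinite rank and no sign. The eigenfunction continues analytically to a sawtooth region above $\Sigma$. At a site $x$ it has the form $G(z)e_x(z)$, with a local source $e_x$, and we prove that it can be chosen to have a nonzero dipole moment.

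We then study the couplings $T_{xy}=e_x^TGe_y$ through the normalized sum $R^{-d}\sum T_{xy}$, taken over two separated regions of size $R$. At a fixed nonreal point, homogenization shows that a suitably weighted sum has a nonzero limit. Close to the real axis it is small: in Section~\ref{sec:pairs} we tune two sites, in the spirit of \cite{AW}, and obtain the bound $(\log R)^{-1/2}$ for some large $R$.

To compare these two facts by Cauchy's formula, we must control the sum on the sides of the sawtooth regions. This is the central step. In Section~\ref{sec:many} we tune many sites at once and prove, by a counting argument, that the operator norm of $T$ is at most a power of $\log R$. The trivial bound would be a power of $R$. In Section~\ref{sec:proof} we absorb this logarithm with outer functions, as in the classical proof of Privalov's uniqueness theorem, and reach a contradiction.

Section~\ref{sec:remarks} lists what remains open.

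\section{Preliminaries}\label{sec:prelim}

\subsection{The resolvent}
Let $\cH\subset L^2(\R^d;\C^d)$ be the space of gradient fields and $\Pi$ the orthogonal projection onto it. We write $f\equiv f'$ if $\Pi f=\Pi f'$. The pairing $u^Tv=\int u\cdot v$ is bilinear, and transposes refer to it. Put $Q_x=x+Q$, $U_x=x+U$, and let $P_x$ be multiplication by $1_{Q_x}$. We write $z=\lambda+i\eta$ and $z_\Lambda=\lambda+i\Lambda\eta$. Implied constants do not depend on $\omega$, $z$, the sites, or the parameters $\Lambda$, $\ell$, $R$ below.

We pull back by the diffeomorphism $\Psi$ which acts as $\Psi_{\omega_x}$ in the cell $Q_x$. Let $\chi$ be the indicator of $\bigcup_x(x+D)$, and put
$$A=(\det\nabla\Psi)(\nabla\Psi^{T}\nabla\Psi)^{-1},\qquad a=a(\omega,z)=(\chi-z)A .$$
The matrix $A$ is real and uniformly positive definite, and it equals the identity outside $\bigcup U_x$. On $U_x$ it depends only on $\omega_x$, and it is holomorphic in each coordinate near $[-1,1]$. With $\epsilon_r=(z-1)/z$, problem \eqref{eq:problem} becomes
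$$a\psi\equiv0,\qquad 0\ne\psi\in\cH .$$
We then call $z$ an eigenvalue of $\omega$. These are the eigenvalues of $H=(\Pi A\Pi)^{-1}\Pi\chi A\Pi$, which is self-adjoint on $\cH$ for the weight $A$ and has spectrum in $[0,1]$. The case $\epsilon_r=1$ is trivial. Thus Theorem~\ref{thm:A} says that almost surely there is no eigenvalue in
$$I=(0,1)\setminus\{\tfrac12\}.$$

For $\eta>0$ let $G=G(z)=(H-z)^{-1}(\Pi A\Pi)^{-1}\Pi$, so that $aGf\equiv f$. Then $G^T=G$ and
\begin{equation}\label{eq:ward}
\mim \bar f^{\,T}Gf\gtrsim\eta\|Gf\|^2 .
\end{equation}
If $P$ is multiplication by an indicator and $\Lambda\ge1$, it follows that
\begin{equation}\label{eq:basic}
\|G\|\lesssim\eta^{-1},\qquad \eta\|GP\|^2\lesssim\|PGP\|,\qquad \|PG(z)P\|\lesssim\Lambda\|PG(z_\Lambda)P\| .
\end{equation}
For the third bound, insert the first two in the identity
$$G(z)=G'+(z-z_\Lambda)G'AG'+(z-z_\Lambda)^2G'AG(z)AG',\qquad G'=G(z_\Lambda).$$
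These estimates remain true if terms $-i\xi\xi^T$, with $\xi$ real, are added to $a$.

Put $g_x=P_xGP_x$. For $x\ne y$ put $G_{xy}=1_{U_x}G1_{U_y}$, and let $G_{xx}=0$. If $V$ acts on $L^2(U)$ and $1+g_0V$ is invertible, then $a+V$ has the solution operator
\begin{equation}\label{eq:GV}
G_V=G-GV(1+g_0V)^{-1}P_0G,\qquad P_0G_V=(1+g_0V)^{-1}P_0G .
\end{equation}

\begin{lemma}\label{lem:square}
Let $\xi\in L^2(U)$ be real, let $\xi_x$ be its translates, and put $B_{xy}=\xi_x^TG\xi_y$. Then
$$\int_0^\infty\!\!\int_\R\eta^2\sum_y\bigl|\mim(B_{00}\overline{B_{0y}})\bigr|^2\,d\lambda\,d\eta\lesssim\|\xi\|^8 .$$
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$, and let $\mu$ be the spectral measure of $H$ for the vector $(\Pi A\Pi)^{-1}\Pi\xi$. By the spectral theorem and Cauchy--Schwarz, the sum over $y$ is at most
$$\|\mim(\overline{B_{00}}\,G\xi)\|^2\lesssim\iint\frac{\eta^2(E-E')^2}{|E-z|^4|E'-z|^4}\,d\mu(E)\,d\mu(E').$$
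After multiplication by $\eta^2$, the integrand has a finite integral over the half-plane. By scaling, this integral is the same for all $E\ne E'$.
\end{proof}

\subsection{Boundary values}
We use the Birman--Entina theorem \cite[Section~6.1]{Yaf}: if $H$ is self-adjoint and $\cR$ is Hilbert--Schmidt, then $\cR^*(H-z)^{-1}\cR$ has nontangential limits in Hilbert--Schmidt norm at almost every real point.

\begin{lemma}\label{lem:local}
{\rm(a)} $\sum_y\|G_{y0}\|_{\rm HS}^2\lesssim\|g_0\|^3/\eta$ for bounded $z$.

{\rm(b)} For every $\omega$ and almost every $E\in I$, the function $g_0$ has a nontangential norm limit $g_0(E)$. If $\omega'$ differs from $\omega$ only at the site $0$, then $1+g_0(E)(a(\omega',E)-a(\omega,E))$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Consider two concentric cubes such that $a=-z$ in the shell between them. Let $\zeta$ be a cut-off function supported in the larger cube and equal to $1$ near the smaller. Let $u=\nabla k$, where $k$ is harmonic in the shell, with mean zero and zero flux. Then $2\nabla\zeta\cdot\nabla k+k\Delta\zeta$ has integral zero. Solving a Neumann problem, we write it as $\dv\cR u$, with $\cR u$ supported in the larger cube. By interior estimates, $\cR$ is a fixed Hilbert--Schmidt operator acting on the restriction of $u$ to the shell.

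(a) Use the cubes $U$ and $Q$, and let $u=Gf$ with $f\in L^2(U)$. Then $\nabla((1-\zeta)k)=zG\cR u$. Hence $G1_U=zGP_0\cR g_01_U$ outside $Q$, and \eqref{eq:basic} applies.

(b) Let $a^0$, $G^0$, $g^0$ refer to the medium which contains only the inclusion at $0$. Its NP operator is compact. Therefore $\Pi a^0\Pi$ is Fredholm of index zero for $z\notin\{0,\frac12,1\}$, and $G^0$ is meromorphic there \cite{KPS}. Use $Q$ and a slightly larger cube, and let $u=G^0f$ with $f\in L^2(Q)$. Put $L_1f=\nabla(\zeta k)$ and $L_2f=zu$. Then $GP_0=L_1+G\cR L_2$ and $P_0L_1=g^0$. Combining this identity with its transpose gives
$$g_0=g^0+L_1^T\cR L_2+L_2^T(\cR^TG\cR)L_2 .$$
Thus $g_0(E)$ exists almost everywhere, and $g_0(E)-g^0(E)$ is compact. For a change $V$ of the inclusion, $1+G^0V=(\Pi a^0\Pi)^{-1}\Pi(a^0+V)\Pi$ is Fredholm of index zero on $\cH$. Hence so are $1+g^0V$ and $1+g_0V$.
\end{proof}

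\subsection{Shape derivatives}
For $z\notin\{0,\frac12,1\}$ the transmission problem is elliptic. Its solutions are smooth up to $\Gamma$ from each side, with estimates that are uniform in $\omega$ and locally uniform in $z$. Let $u,v$ be gradient fields with $\dv au=\dv av=0$ in $Q_x$, and let $t$ be the $j$th coordinate of $\omega_x$. Hadamard's formula, cf.\ \cite{Gri}, states that
\begin{equation}\label{eq:hadamard}
u^T(\partial_ta)v=\int_{\Gamma\cap Q_x}\nu_j\,\fh(u,v)\,d\sigma,\qquad \fh(u,v)=u_{\tan}\cdot v_{\tan}+\epsilon_ru_nv_n .
\end{equation}
The right side uses interior traces in the original coordinates. To obtain it, note that in these coordinates the integrand on the left is $(1_\Omega-z)\dv\bigl((u\cdot v)\Theta-(\Theta\cdot u)v-(\Theta\cdot v)u\bigr)$, where $\Theta=\Theta_j\circ\Psi^{-1}$, and apply the divergence theorem on both sides of $\Gamma$.

If $(E,\psi)$ and $(E',\psi')$ are eigenpairs of $\omega$ and $\omega'$, we also have
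\begin{equation}\label{eq:HF}
(E'-E)\,\psi^TA'\psi'=\psi^T(\chi-E)(A'-A)\psi' .
\end{equation}

\begin{lemma}\label{lem:simple}
{\rm(a)} If $\psi$ is a real eigenfunction with eigenvalue in $I$, then $\psi^T(\partial_ta)\psi\ne0$ for some coordinate $t$ of $\omega$.

{\rm(b)} Almost surely, all eigenvalues in $I$ are simple.
\end{lemma}

\begin{proof}
(a) The eigenvalue is not $0$, so the potential of $\psi$ is nonconstant in some inclusion. At a boundary point where it attains its maximum over that inclusion, $\psi_{\tan}=0$, while $\psi_n\ne0$ by Hopf's lemma. Thus $\fh(\psi,\psi)\ne0$ there. Now use \eqref{eq:hadamard} and (H2).

(b) Suppose not. By measurable selection and Lusin's theorem, there is a compact set of positive probability on which an eigenvalue $E\in I$ and two real $A$-orthonormal eigenfunctions $\psi^1,\psi^2$ depend continuously on $\omega$. Almost every point of this set is, for each coordinate $t$, a limit of other points of the set that differ from it only in $t$. Divide \eqref{eq:HF} by $t'-t$ and pass to the limit. We find that the $2\times2$ matrix $((\psi^i)^T(\partial_ta)\psi^j)$ is scalar for every $t$. By (H2),
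$$\fh(\psi^1,\psi^2)=0,\qquad \fh(\psi^1,\psi^1)=\fh(\psi^2,\psi^2)\qquad\text{on }\Gamma.$$
At the point given by (a) for $\psi^1$, the first equation gives $\psi^2_n=0$. The second then reads $\epsilon_r(\psi^1_n)^2=|\psi^2_{\tan}|^2$, which is impossible because $\epsilon_r<0$.
\end{proof}

\subsection{Homogenization}
Stationarity refers to translations by $\Z^d$, and $\langle f\rangle=\EE\int_Qf$. For $\eta>0$, let $\tau$ be the corrector: the stationary square integrable matrix field with curl-free columns, $\langle\tau\rangle=1$ and $\dv a\tau=0$. It exists by the Lax--Milgram theorem \cite{GP,JKO}. The matrix $a^{\rm h}=\langle a\tau\rangle$ is symmetric, with negative definite imaginary part. Products such as $\tau\cdot\beta$ and $\tau^T\beta$ are taken column by column.

\begin{lemma}\label{lem:hom}
{\rm(a)} For almost every pair $\omega,\omega'$ that differ in one given coordinate, $\tau'=\tau-G'(a'-a)\tau$.

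{\rm(b)} Fix $x_0\in\partial D$. For almost every $z$, the interior trace $\tau(x_0)$ is almost surely invertible.

{\rm(c)} Let $\beta$ be a stationary square integrable field with $p=\langle\tau\cdot\beta\rangle\ne0$. There are $f_1,f_2\in C_c^\infty(\R^d)$ with disjoint supports such that
$$R^{-d}\,(f_1(\cdot/R)\beta)^T\,G\,(f_2(\cdot/R)\beta)$$
converges almost surely to a nonzero constant as $R\to\infty$.
\end{lemma}

\begin{proof}
(a) Replace $-\dv a\nabla$ by the coercive operator $-\dv a\nabla-i\mu$, $\mu>0$. The corrector equation is then uniquely solvable in uniformly local $H^1$ for every $\omega$, and the formula is the resolvent identity. As $\mu\to0$, the correctors converge in mean square and the solution operators converge strongly.

(b) The corrector is holomorphic in $z$ on the Riemann sphere minus $[0,1]$. By elliptic regularity, $\tau(x_0)$ is holomorphic with values in $L^2(\PP)$, so it has an almost surely holomorphic version. At $z=\infty$ the columns of $\tau$ are the gradients of the components of $\Psi$. Thus $\det\tau(x_0)$ does not vanish identically, and Fubini's theorem applies.

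(c) Rescale all fields by $R$. The fields $u_R=G(f_2\beta)$ and $j_R=au_R-f_2\beta$ are bounded in $L^2$, and they are curl-free and divergence-free, respectively. Let $u$ and $j$ be weak limits along a subsequence. Apply the ergodic theorem and the div--curl lemma \cite{JKO} to
$$\tau\cdot j_R=(a\tau)\cdot u_R-f_2\,\tau\cdot\beta .$$
This gives $j=a^{\rm h}u-f_2p$, which determines $u$. Next let $v$ be the stationary gradient field of mean zero for which $av-\beta$ is divergence-free. Then $\langle av-\beta\rangle=\langle\tau\cdot(av-\beta)\rangle=-p$. Outside the support of $f_2$,
$$\beta\cdot u_R=v\cdot j_R-(av-\beta)\cdot u_R\rightharpoonup p\cdot u .$$
The limit in (c) is therefore $\int f_1\,p\cdot u$. The map $f_2\mapsto p\cdot u$ is the Fourier multiplier $(k\cdot p)^2/(k\cdot a^{\rm h}k)$. It is not constant, since $a^{\rm h}$ has rank $d\ge2$. Being bounded, it is not a polynomial. Hence its kernel is not supported at the origin, and we can choose $f_1,f_2$ as required.
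\end{proof}

\subsection{Random submatrices}
A \emph{sample at rate $\rho$} of a finite set contains each point independently with probability $\rho$. The next lemma is a block version of known bounds for random restrictions \cite{BT,Tro08}.

\begin{lemma}\label{lem:sample}
Let $Z=(Z_{xy})_{x,y\in X}$ be a finite matrix of Hilbert--Schmidt operators with $Z_{xx}=0$, $\|Z_{xy}\|=\|Z_{yx}\|\le\vartheta$ and $\sum_y\|Z_{xy}\|^2\le v$. Suppose that $\log(2+|X|+\|Z\|_{\rm HS}/\vartheta)\lesssim\ell$. If $S$ is a sample at rate $\rho$, then
$$\EE\|Z_{SS}\|\lesssim\rho\|Z\|+\sqrt{\rho v\ell}+\ell\vartheta .$$
\end{lemma}

\begin{proof}
The matrix Chernoff inequality \cite[Theorem~7.2.1]{Tro15}, extended by compression to positive trace class operators, shows that independent $Y_k\ge0$ with $\|Y_k\|\le M$ satisfy
$$\EE\Bigl\|\sum Y_k\Bigr\|\lesssim\Bigl\|\sum\EE Y_k\Bigr\|+M\log\Bigl(2+M^{-1}\tr\sum\EE Y_k\Bigr).$$
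Averaging over partitions of $X$ into two sets gives $\EE\|Z_{SS}\|\le4\EE\|Z_{SS'}\|$, where $S'$ is an independent sample. We apply the Chernoff inequality three times, with $M\ge\vartheta^2$:
\begin{align*}
\EE\|Z_{SS'}\|^2&\lesssim\rho\,\EE\|Z_{XS'}\|^2+\ell\vartheta^2+\ell\,\EE\max_x\sum_{y\in S'}\|Z_{xy}\|^2,\\
\EE\|Z_{XS'}\|^2&\lesssim\rho\|Z\|^2+\ell(v+\vartheta^2),\\
\EE\max_x\sum_{y\in S'}\|Z_{xy}\|^2&\lesssim\rho v+\ell\vartheta^2 .
\end{align*}
The last application is to diagonal matrices. Together these prove the lemma.
\end{proof}

\section{From eigenvalues to resonances}\label{sec:res}

\emph{We assume from now on that Theorem~\ref{thm:A} is false.} Given a coordinate of $\omega_0$, we write $a(s)$ or $a(s,z)$ for the coefficient obtained by resetting this coordinate to the value $s$.

\begin{proposition}\label{prop:res}
There exist
\begin{itemize}
\item a coordinate of $\omega_0$, and a disc $\Delta$ with real centre, on whose real diameter the density of this coordinate is bounded below;
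\item a real $\xi\in L^2(U)$ and a number $0<\eta_1<1$;
\item random compact sets $\Sigma(\omega)$, contained in a fixed interval of length $\eta_1/2$, with $\PP(|\Sigma|>0)>0$,
\end{itemize}
such that the following holds for $z$ in $\cD(\omega)=\{\dist(z,\Sigma(\omega))<4\eta,\ \eta<2\eta_1\}$.

{\rm(a)} Let $V(s)=a(s)-a-i\xi\xi^T$. Then $\|g_0\|+\|(1+g_0V(s))^{-1}\|\lesssim1$ for $s\in\Delta$. We put
$$G^s=G_{V(s)},\qquad b(s)=\xi-V(s)G^s\xi,\qquad N(s)=\xi^TG^s\xi-i,$$
so that $G^s\xi=Gb(s)$.

{\rm(b)} $N$ has exactly one zero $s(z)$ in $\Delta$. It is holomorphic in $z$, and
$$|N'(s(z))|\approx1,\qquad|\mim s(z)|\approx\eta .$$
Both $s(z)$ and $J=[\mre s(z)-\eta,\mre s(z)+\eta]$ lie in the concentric disc of half the radius.

{\rm(c)} The source $e=-ib(s(z))\in L^2(U)$ and the field $\varphi=Ge$ satisfy $a(s(z))\varphi\equiv0$ and $\|e\|+\|\varphi\|\lesssim1$. Moreover, $\varphi$ does not vanish identically on $Q\setminus U$.

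{\rm(d)} For each $E\in\Sigma(\omega)$ there is a real $e_E$ such that $\|e(z)-e_E\|\lesssim\sqrt\eta$ when $|z-E|<4\eta$.
\end{proposition}

\begin{proof}
\emph{A set of energies.} Use Lemma~\ref{lem:simple}, stationarity, measurable selection and Lusin's theorem. They give a coordinate $s$ of $\omega_0$ and a compact set $\mathcal C$ of positive probability on which a simple eigenvalue $E\in I$ and a real unit eigenfunction $\psi$ are continuous, $\psi^T(\partial_sa)\psi\ne0$, $|s|<1$, and the density of $s$ is positive. Write $\omega=(\hat\omega,s)$. After shrinking $\mathcal C$, \eqref{eq:HF} gives
$$|E(\hat\omega,s)-E(\hat\omega,s')|\approx|s-s'|\qquad\text{on }\mathcal C.$$
Consider the pairs $(\omega,E)$ such that $E=E(\hat\omega,s_E)$ for some $(\hat\omega,s_E)\in\mathcal C$. The value of $s$ in $\omega$ itself is unrestricted. These pairs form a set of positive measure, on which $s_E$ and the eigenfunction $\psi_E$ are continuous.

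By Lemma~\ref{lem:local} and the theorems of Egorov and Lusin, there is a compact subset of positive measure with the following properties: $E$ is not an eigenvalue of $\omega$; the limit $g_0(z)\to g_0(E)$ in the cones $|z-E|<4\eta$ is uniform; $g_0(E)$ is continuous in $(\omega,E)$; and
$$\mathcal N=\ker\bigl(1+g_0(E)(a(s_E,E)-a(\omega,E))\bigr)$$
has constant dimension $m$. We have $P_0\psi_E\in\mathcal N$, because
$$-G(z)(a(s_E,E)-a(\omega,E))\psi_E=\psi_E+(z-E)(H-z)^{-1}\psi_E\to\psi_E .$$

\emph{Analytic continuation.} Fix a base point $(\omega_*,E_*)$, every neighbourhood of which meets this subset in positive measure. Let $s_*,\psi_*$ be the corresponding data. Choose a real map $\xi\colon\C^m\to L^2(U)$ such that $\xi^T$ is injective on $\mathcal N$ at the base point. Define $V$, $G^s$ and $N$ as in (a). For the moment, $N$ is an $m\times m$ matrix.

At the base point, $1+g_0V(s_*)$ is injective. Indeed, if $u=g_0f$ with $f=-V(s_*)u$, then $0\le\mim\bar f^{\,T}g_0f=-|\xi^Tu|^2$. Hence $\xi^Tu=0$ and $u\in\mathcal N$, so $u=0$. By Lemma~\ref{lem:local} the operator is invertible. Take a small disc $\Delta$ about $s_*$, then a small $\eta_1$, and restrict $(\omega,E)$ to a small closed neighbourhood of the base point. Let $\Sigma(\omega)$ be the sections of the resulting set, with null sections replaced by the empty set. Then (a) holds, also at $z=E\in\Sigma(\omega)$.

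The map $\Phi(s)=-iG^s\xi$ satisfies
\begin{equation}\label{eq:Phi}
a(s)\Phi\equiv\xi N,\qquad\xi^T\Phi=1-iN,\qquad N'=\Phi^T(\partial_sa)\Phi .
\end{equation}
The local part $P_0\Phi=-i(1+g_0V)^{-1}g_0\xi$ makes sense at $z=E$ as well. For $u\in\mathcal N$ we have $(1+g_0V(s_E))u=-ig_0\xi\xi^Tu$, that is, $u=P_0\Phi(s_E)\xi^Tu$. Thus $\xi^T$ maps $\mathcal N$ onto $\C^m$, and $N(s_E)=0$ at $z=E$.

Let $v=\xi^T\psi_*$. At the base point $v^TN'(s_*)v=\psi_*^T(\partial_sa)\psi_*\ne0$. After shrinking the choices above, Rouch\'e's theorem shows that $v^TNv$ has a unique zero $s(z)$ in $\Delta$. It is holomorphic on $\cD(\omega)$ and tends to $s_E$ at each $E\in\Sigma(\omega)$. We may also assume that $s(z)$, $P_0\Phi(s(z))v$ and $\psi_E$ are as close as we wish to $s_*$, $P_0\psi_*$ and $\psi_*$.

Now $\cD(\omega)$ is a Lipschitz Jordan domain. The bounded holomorphic matrix $N(s(z))$ has boundary value zero on $\Sigma(\omega)$, a set of positive length. By the theorem of F.~and M.~Riesz it vanishes identically.

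\emph{Estimates.} By \eqref{eq:Phi}, the fields $\varphi_w=\Phi(s(z))w$, $w\in\C^m$, satisfy $a(s(z))\varphi_w\equiv0$, $\xi^T\varphi_w=w$ and $\|P_0\varphi_w\|\approx|w|$. Let $|z-E|<4\eta$. From the identities
$$\mim\overline{\varphi_w}^{\,T}a(s(z))\varphi_w=0,\qquad\psi_E^T\bigl(a(s(z),z)-a(s_E,E)\bigr)\varphi_v=0$$
we obtain, respectively,
$$\eta\|\varphi_w\|^2\lesssim|\mim s(z)|\,|w|^2,\qquad|s(z)-s_E|\lesssim\eta\|\varphi_v\| .$$
It follows that $\|\varphi_v\|\lesssim1$, then that $|s(z)-s_E|\approx|\mim s(z)|\approx\eta$, and then that $\|\varphi_w\|\lesssim|w|$ for all $w$. Weak limits as $z\to E$ give $m$ independent eigenfunctions of $(\hat\omega,s_E)$. Since $E$ is simple, $m=1$.

This proves (b), and (c) with $\varphi=\varphi_1$, except for the last assertion. If $\psi_*$ vanished on $Q\setminus U$, it would vanish in the connected exterior of the inclusions, and hence everywhere. So $\varphi$, which is close to a fixed nonzero multiple of $\psi_*$ on $Q$, does not vanish there either.

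Finally, normalize $\psi_E$ by $\xi^T\psi_E=1$. Then $(a+V(s(z)))\psi_E\equiv-i\xi+O(\eta)$ in $L^2$. By \eqref{eq:basic} and \eqref{eq:GV}, $\|P_0G^{s(z)}\|\lesssim\eta^{-1/2}$. Hence $\|P_0(\psi_E-\varphi)\|\lesssim\sqrt\eta$. Since $e=-(a(s(z))-a)\varphi$, (d) holds with $e_E=-(a(s_E,E)-a(\omega,E))\psi_E$.
\end{proof}

By translation we obtain $\Sigma_x,e_x,\varphi_x,s_x(z),J_x$, and so on, at every site $x$. For $\Sigma'\subset\Sigma_x$, let $w(z,\Sigma')$ be the harmonic measure of $\R\setminus\Sigma'$ at $z$ in the upper half-plane. The formula for the Poisson kernel gives
\begin{equation}\label{eq:harm}
w(z,\Sigma')\ge\tfrac12\qquad\text{if }\dist(z,\Sigma')>\tfrac32\eta\ \text{ or }\ \eta>\tfrac38\eta_1 .
\end{equation}
We next show that the resonances have nonzero dipole moments. Put $\delta=1/1200$.

\begin{proposition}\label{prop:bright}
There are a point $z_0$ and bounded stationary random variables $c_x$, vanishing unless $w(z_0,\Sigma_x)<\delta$, such that $\beta=\sum_xc_xe_x(z_0)$ satisfies $\langle\tau\cdot\beta\rangle\ne0$ at $z_0$.
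\end{proposition}

\begin{proof}
If $|\Sigma_0|>0$, the open set $\{z:w(z,\Sigma_0)<\delta\}$ is nonempty, by Fatou's theorem. We can therefore choose $z_0$ so that Lemma~\ref{lem:hom}(b) holds and the event $\mathcal A=\{w(z_0,\Sigma_0)<\delta\}$ has positive probability. On $\mathcal A$ we have $z_0\in\cD(\omega)$, by \eqref{eq:harm}. It suffices to show that $\tau^Te_0$ does not vanish almost surely on $\mathcal A$. Suppose that it does.

On $\mathcal A$ put $\tilde\tau=\tau-G^sV(s)\tau$, with $s=s(z_0)$. Then $\xi^T\tilde\tau=b(s)^T\tau=ie_0^T\tau=0$. Fix a typical $\omega\in\mathcal A$, and vary a coordinate $t$ of $\omega_y$, where $y\ne0$. By the implicit function theorem and Lemma~\ref{lem:hom}(a), $s$ and $\tilde\tau$ agree, for almost all nearby $t$ for which $\mathcal A$ occurs, with analytic functions of $t$. Their derivatives are
$$\dot s=-\frac{\varphi^T(\partial_ta)\varphi}{N'(s)},\qquad\dot{\tilde\tau}=-G^s(\partial_ta+\dot s\,\partial_sa)\tilde\tau .$$
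The zeros of $\xi^T\tilde\tau$ accumulate at the given value of $t$, so $\xi^T\dot{\tilde\tau}=0$. Since $G^s\xi=i\varphi$, this says that
$$\varphi^T(\partial_ta)\tau^*=0,\qquad\text{where }\ \tau^*=\tilde\tau-\varphi\,\frac{\varphi^T(\partial_sa)\tilde\tau}{N'(s)} .$$
The field $\tau^*$ does not depend on $y$ or on the choice of $t$. It solves $\dv a\tau^*=0$ outside $U$, and $\tau^*-\tau\in L^2$. By \eqref{eq:hadamard} and (H2), $\fh(\varphi,\tau^*)=0$ on every inclusion boundary with $y\ne0$.

By Lemma~\ref{lem:hom}(b) and the ergodic theorem, $\tau(y+x_0)^{-1}$ is bounded along some sequence $y\to\infty$. By elliptic regularity, $(\tau^*-\tau)(y+x_0)\to0$. Thus $\tau^*$ is invertible on an open piece of one of these boundaries. The interior trace of $\varphi$ vanishes on that piece, and by the transmission conditions so does its exterior trace. By unique continuation for harmonic functions, $\varphi$ vanishes on the connected set $\R^d\setminus\bigcup_x\overline{U_x}$. This contradicts Proposition~\ref{prop:res}(c).
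\end{proof}

\section{Pairs of resonances}\label{sec:pairs}

Call a site $x$ \emph{good} at $z$ if $\dist(z,\Sigma_x)<4\eta$ and $\eta\le\eta_1$. A good site remains good when $z$ moves vertically up to height $\eta_1$. For distinct good sites put
$$T_{xy}=e_x^TGe_y,\qquad
Z_{xy}=\begin{pmatrix}\eta^{-1}T_{xy}&\eta^{-1/2}e_x^TG_{xy}\\ \eta^{-1/2}G_{xy}e_y&G_{xy}\end{pmatrix},$$
$$M_{xy}=\sup_{\eta\le\eta'\le\eta_1}\bigl(\|P_y\varphi_x(\lambda+i\eta')\|^2+\|P_x\varphi_y(\lambda+i\eta')\|^2\bigr).$$
For all other pairs these quantities are zero.

To \emph{tune} a finite set $S$ of good sites is to reset the distinguished coordinate at each $x\in S$ to a value $s_x\in J_x$. We denote the new configuration by $\omega'$, and the matrix of Lemma~\ref{lem:square} for $\omega'$ by $B'$. The density is bounded below on $\Delta\cap\R$. Hence, for a fixed set $S$ and any measurable $f\ge0$,
\begin{equation}\label{eq:resample}
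\EE\Bigl[1_{\{S\text{ good}\}}\int_{\prod_{x\in S}J_x}f(\omega')\,ds\Bigr]\le C^{|S|}\,\EE f .
\end{equation}
Let $G_S=(G_{xy})_{x,y\in S}$. We regard $e=(e_x)_{x\in S}$ as a block diagonal operator.

\begin{lemma}\label{lem:tune}
There is $c_*>0$ with the following property. Let $\Lambda\ge1$, and suppose that either $\Lambda\eta>\eta_1$ or $\|G_S(z_\Lambda)\|\le c_*$. Put $r=\|G_Se\|+\eta\|G_S\|$. After tuning $S$,
$$(B'_{SS}+i)^{-1}=\diag(N_x(s_x))-T_{SS}+O(\eta r+\Lambda r^2)$$
in operator norm.
\end{lemma}

\begin{proof}
Let $\cV=\sum_{x\in S}V_x(s_x)$. Let $\hat G$ be the solution operator of $a+\cV=a(\omega')-i\sum_{x\in S}\xi_x\xi_x^T$, and let $P$ be multiplication by the indicator of $\bigcup_{x\in S}U_x$.

We claim that $\|P\hat GP\|\lesssim\Lambda$. If $\Lambda\eta>\eta_1$, this is the first bound in \eqref{eq:basic}. Otherwise the sites are good at $z_\Lambda$. At that point the block diagonal part of $1+PGP\cV$ has a bounded inverse, by Proposition~\ref{prop:res}(a), and the remaining part has norm $O(c_*)$. Thus $P\hat G(z_\Lambda)P$ is bounded, and the claim follows from the third bound in \eqref{eq:basic}.

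Let $b_x=b_x(s_x)$, $u_x=Gb_x$ and $v_x=G_Sb_x$. Then $V_xu_x=\xi_x-b_x$ and $(a+\cV)u_x\equiv\xi_x+\cV v_x$. Hence $\hat G\xi_x=u_x-\hat G\cV v_x$. Using this for both $x$ and $y$ gives
$$\xi_y^T\hat G\xi_x=\delta_{xy}(N_x(s_x)+i)+b_y^Tv_x-v_y^T(\cV-\cV\hat G\cV)v_x .$$
By the resolvent identity, the matrix on the left is $(B'_{SS}+i)^{-1}+i$. Since $b_x=ie_x+O(\eta)$, the second term on the right is $-T_{SS}+O(\eta r)$. The third is $O(\Lambda r^2)$.
\end{proof}

From now on $\ell$ is a large parameter, $\eta_-=e^{-5d\ell}$, and $h(t)=t^2/(1+t)$. The function $h$ is convex and increasing on $[0,\infty)$, and $h(t)\approx\min(t,t^2)$.

\begin{proposition}\label{prop:pairs}
There is a constant $C_1$ such that, for $\eta_-\le\eta\le\eta_1$,
\begin{equation}\label{eq:large}
\int_\R\EE\sum_y|T_{0y}|\,1_{\{|T_{0y}|>C_1\eta\}}\,d\lambda\lesssim\sqrt\ell .
\end{equation}
Furthermore,
\begin{equation}\label{eq:rows}
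\int_{\eta_-}^{\eta_1}\!\!\int_\R\EE\sum_yh(\|Z_{0y}\|)\,d\lambda\,d\eta\lesssim\ell^{3/2} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{A maximal estimate.} The boundary of $\cD(\omega)$ consists of two Lipschitz graphs with fixed constants. By Cauchy's formula and the theorem of Coifman, McIntosh and Meyer \cite{CMM}, the nontangential maximal function of a bounded holomorphic function on $\cD(\omega)$ is controlled in $L^2(\partial\cD)$ by its boundary values. Apply this to the coordinates of $\varphi_0$ in an orthonormal basis adapted to the cells, and sum. Since $\|\varphi_0\|\lesssim1$, stationarity gives
\begin{equation}\label{eq:max}
\int_\R\EE\sum_yM_{0y}\,d\lambda\lesssim1\qquad\text{for every }\eta .
\end{equation}

\emph{Variation in height.} Let $x,y$ be good at $z$, and let $z'=\lambda+i\eta'$ with $\eta\le\eta'\le\eta_1$. Then
$$e_x(z)^T\varphi_y(z')-\varphi_x(z)^Te_y(z')=(z'-z)\,\varphi_x(z)^TA\varphi_y(z')=O(\eta').$$
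By Proposition~\ref{prop:res}(d), the two terms on the left differ from $T_{xy}(z')$ and $T_{xy}(z)$ by $O(\sqrt{\eta'M_{xy}(z)})$. Thus, for some $C_2\ge1$,
\begin{equation}\label{eq:lip}
|T_{xy}(z)-T_{xy}(z')|\le C_2(\eta'+M_{xy}(z)).
\end{equation}
We set $C_1=12C_2$ and $\Lambda=\sqrt\ell$.

\emph{Small couplings.} For distinct good $x,y$, tune $S=\{x,y\}$ and define
\begin{multline*}
q_{xy}=\eta^3\iint_{J_x\times J_y}\bigl|\mim(B'_{xx}\overline{B'_{xy}})\bigr|^2ds_x\,ds_y\\
+\Lambda\eta^2\|G_{xy}(z)\|^2+\eta\|G_{xy}(z_\Lambda)\|^21_{\{\Lambda\eta\le\eta_1\}} .
\end{multline*}
Put $q_{xy}=0$ for other pairs. By \eqref{eq:resample}, Lemma~\ref{lem:square} and Lemma~\ref{lem:local}(a),
\begin{equation}\label{eq:q}
\int_{\eta_-}^{\eta_1}\!\!\int_\R\EE\sum_yq_{0y}\,d\lambda\,\frac{d\eta}\eta\lesssim1+\Lambda+\frac\ell\Lambda\lesssim\sqrt\ell .
\end{equation}
We claim that
\begin{equation}\label{eq:small}
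|T_{xy}|^2/\eta\lesssim q_{xy}+\Lambda M_{xy}\qquad\text{if }|T_{xy}|\le C_1\eta .
\end{equation}
In the notation of Lemma~\ref{lem:tune}, $\Lambda r^2\lesssim q_{xy}+\Lambda M_{xy}$ and $|T_{xy}|\lesssim r$. If $\Lambda r^2>\eta$, or if the hypothesis of that lemma fails, the right side of \eqref{eq:small} is $\gtrsim\eta$ and there is nothing to prove.

Otherwise $\varepsilon:=\eta r+\Lambda r^2\lesssim\eta$. The $2\times2$ matrix $(n_{ij})=(B'_{SS}+i)^{-1}$ then has entries $O(\eta)$ and determinant $\mathsf d=O(\eta^2)$. We have $B'_{xx}=(n_{yy}-i\mathsf d)/\mathsf d$ and $B'_{xy}=-n_{xy}/\mathsf d$. With $\alpha=N_y'(s_y(z))$, Lemma~\ref{lem:tune} therefore gives
$$\bigl|\mim\bigl(\alpha(s_y-s_y(z))\overline{T_{xy}}\bigr)\bigr|\lesssim\eta^4\bigl|\mim(B'_{xx}\overline{B'_{xy}})\bigr|+\eta\varepsilon .$$
Since $|\alpha|\approx1$ and $|\mim s_y(z)|\approx\eta$, the mean square of the left side over $s_y\in J_y$ is $\gtrsim\eta^2|T_{xy}|^2$. As $\varepsilon^2/\eta\lesssim\Lambda r^2$, this proves \eqref{eq:small}.

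\emph{Large couplings.} We claim that, if $t=|T_{xy}(z)|>C_1\eta$, then
\begin{equation}\label{eq:big}
t\lesssim\Lambda M_{xy}(z)+\int_\eta^{\eta_1}q_{xy}(\lambda+i\eta')\,\frac{d\eta'}{\eta'} .
\end{equation}
This is clear if $t\le4C_2M_{xy}$. If $t>\eta_1$, then $t\lesssim t^2\lesssim M_{xy}$. In the remaining case consider the heights $t/(8C_2)\le\eta'\le t/(4C_2)$, which lie in $[\eta,\eta_1]$. By \eqref{eq:lip}, $t/2\le|T_{xy}(z')|\le C_1\eta'$ at these heights. Integrating \eqref{eq:small} over them gives \eqref{eq:big}.

Now \eqref{eq:large} follows from \eqref{eq:big}, \eqref{eq:max} and \eqref{eq:q}. For good sites, \eqref{eq:small} also yields
$$\eta\,h(\|Z_{xy}\|)\lesssim q_{xy}+\Lambda M_{xy}+|T_{xy}|1_{\{|T_{xy}|>C_1\eta\}}+\eta\|G_{xy}\|^2 .$$
Summing, taking expectations and integrating against $d\lambda\,d\eta/\eta$ gives \eqref{eq:rows}.
\end{proof}

\section{The norm of the coupling matrix}\label{sec:many}

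Call $x$ \emph{very good} at $z$ if $\dist(z,\Sigma_x)\le2\eta$ and $\eta\le\eta_1/2$. Put
$$\kappa_x(z)=\eta\sum_{y\text{ very good}}h(\|Z_{xy}\|).$$
Let $X=X(z)$ be the set of very good sites $x$ with $|x|\le e^{3\ell}$ and $\kappa_x(z)\le\ell^3$.

\begin{proposition}\label{prop:norm}
For large $\ell$ and all $z$ with $\eta\ge\eta_-$, we have $\EE\|T_{XX}\|\lesssim\ell^{30}$.
\end{proposition}

If the norm is large, we shall find many sparse sets on which a few sources produce a strong field. Tuning such a set makes it recognizable in the new configuration. This is incompatible with \eqref{eq:resample}. The sparse sources are obtained by random sampling, as in Maurey's empirical method.

\begin{proof}
Let $L=\|T_{XX}\|$. Since $L\lesssim1/\eta\le e^{5d\ell}$, it suffices to prove that
\begin{equation}\label{eq:tail}
\PP(L\ge\ell^{30})\le e^{-\ell^2}.
\end{equation}
We may assume that $\eta\lesssim\ell^{-30}$. All matrices below are restricted to $X$. Put $\theta=\ell^{-7}$, and let $C_3$ be a large constant. A \emph{witness} is a pair of disjoint sets $S_1,S_2\subset X$, with sizes $m_1,m_2$ and union $S$, such that
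$$m_1\ge\ell^2m_2>0,\qquad\|Z_{SS}\|\le C_3\theta,\qquad|T1_{S_2}|\ge\ell^{-12}\eta\sqrt{m_2/m_1}\ \text{ on }S_1 .$$

\emph{Step 1: preparation.} Fix $\omega$ with $L\ge\ell^{30}$. By Proposition~\ref{prop:res}(d), $\|e-\bar e\|\lesssim\sqrt\eta$. Thus \eqref{eq:ward} gives $\eta\|Ge\|^2\lesssim L+\sqrt\eta\|Ge\|$. Hence $\|Ge\|\lesssim\sqrt{L/\eta}$, and $\|Z\|\lesssim L/\eta$.

Call $x,y$ \emph{linked} if $\|Z_{xy}\|>\ell^{-8}$. Let $\tilde Z$ and $\tilde T$ be obtained by deleting the linked entries. Since $\kappa_x\le\ell^3$, each site has $O(\ell^{19}/\eta)$ links, Schur's test gives $\|Z-\tilde Z\|\lesssim\ell^{11}/\eta$, and $\sum_y\|\tilde Z_{xy}\|^2\lesssim\ell^3/\eta$. In particular,
\begin{equation}\label{eq:Ttilde}
\|\tilde Z\|\lesssim L/\eta,\qquad\|\tilde T\|\approx L,\qquad\sum_y|\tilde T_{xy}|^2\lesssim\ell^3\eta .
\end{equation}

If $v_1\ge\dots\ge v_n\ge v_{n+1}=0$ is a unit vector, then $\sum_k(v_k-v_{k+1})\sqrt k\lesssim\sqrt{\log2n}$. So every unit vector on $X$ is a combination of normalized indicators whose coefficients have absolute sum $O(\sqrt\ell)$. Since $\tilde T$ is symmetric, there are therefore sets $Y_1,Y_2\subset X$, of sizes $n_1\ge n_2$, with
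$$|1_{Y_1}^T\tilde T1_{Y_2}|\ge2\gamma n_1,\qquad\gamma\approx L\ell^{-1}\sqrt{n_2/n_1}.$$
Let $Y$ be the subset of $Y_1$ where $|\tilde T1_{Y_2}|\ge\gamma$. By \eqref{eq:Ttilde},
$$\gamma n_1\lesssim|Y|^{1/2}L\sqrt{n_2},\qquad\gamma\sqrt{n_1}\le\|\tilde T1_{Y_2}\|\lesssim n_2(\ell^3\eta)^{1/2}.$$
Thus $|Y|\gtrsim n_1/\ell^2$ and $n_2\gtrsim L^2/(\ell^5\eta)$.

\emph{Step 2: there are many witnesses.} Take independent samples $S_1^0$ of $Y$ at rate $\rho=\theta\eta/L$ and $S_2^0$ of $Y_2$ at rate $\rho'=\rho\ell^{-5}$. Let $S^0$ be their union. Their expected sizes $\mu_1,\mu_2$ satisfy
\begin{equation}\label{eq:signal}
\mu_2\gtrsim\ell^{13},\qquad\mu_1\gtrsim\ell^3\mu_2,\qquad\mu_1(\rho'\gamma)^2\gtrsim\ell^{-9}\theta^2\eta^2\mu_2 .
\end{equation}
By the inequalities of Markov and Chebyshev, the following hold simultaneously with probability at least $\frac12$.
\begin{itemize}
\item $|S_i^0|=(1+o(1))\mu_i$.
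\item $\|\tilde Z_{S^0S^0}\|\le C_3\theta$. This follows from Lemma~\ref{lem:sample}, with $\vartheta=\ell^{-8}$ and $v\approx\ell^3/\eta$, since $S^0$ is contained in a sample at rate $2\rho$. The Hilbert--Schmidt norm is controlled by Lemma~\ref{lem:local}(a).
\item At most $\ell^{-17}\mu_i$ points of $S_i^0$ are linked to a point of $S^0$. Indeed, a given point has such a link with probability $O(\rho\ell^{19}/\eta)=O(\ell^{-18})$.
\item The squared Euclidean norm of $\tilde T(1_{S_2^0}-\rho'1_{Y_2})$ on $S_1^0$ is $O(\ell^{-20}\theta^2\eta^2\mu_2)$. Indeed, by \eqref{eq:Ttilde} its expectation is $O(\rho\mu_2\ell^3\eta)$.
\end{itemize}
Let $S_2$ consist of the points of $S_2^0$ with no link to $S^0$. By the last three properties, the squared norm of $\tilde T(1_{S_2}-\rho'1_{Y_2})$ on $S_1^0$ is $O(\ell^{-17}\theta^2\eta^2\mu_2)$. Comparing with \eqref{eq:signal}, we see that
$$|\tilde T1_{S_2}|\ge\rho'\gamma/2\gtrsim\ell^{-23/2}\eta\sqrt{\mu_2/\mu_1}$$
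at all but $o(\mu_1)$ points of $S_1^0$. Remove from $S_1^0$ these exceptions, the points linked to $S^0$, and the points of $S_2$. Call the rest $S_1$. There are no links within $S_1\cup S_2$, so $(S_1,S_2)$ is a witness.

A given witness is contained in the samples with probability at most $\rho^{|S|}$. Hence
\begin{equation}\label{eq:many}
\sum_{\text{witnesses}}(\ell^{-30}\eta)^{|S|}\ge\tfrac12\qquad\text{whenever }L\ge\ell^{30}.
\end{equation}

\emph{Step 3: tuning a witness.} For a witness, $\|G_S\|\lesssim\theta$, $\|T_{SS}\|\lesssim\theta\eta$ and $r\lesssim\theta\sqrt\eta$. Lemma~\ref{lem:tune} applies with $\Lambda=1$, and its error term is $O(\theta^2\eta)$. The entries of $\mathsf N=\diag(N_x(s_x))$ have modulus comparable to $\eta$. Therefore
$$B'_{SS}+i=\mathsf N^{-1}+\mathsf N^{-1}T_{SS}\mathsf N^{-1}+O(\theta^2/\eta).$$
Let $\sigma$ be obtained by rounding the entries of $\eta^{-1}\mathsf N1_{S_2}$ to the lattice $\theta^2(\Z+i\Z)$. On $S_1$ we have $\eta B'\sigma=\mathsf N^{-1}T1_{S_2}$, up to an error of Euclidean norm $O(\theta^2\sqrt{m_2})$. It follows that
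\begin{equation}\label{eq:visible}
\eta|(B'\sigma)(x)|\ge c\,\ell^{-12}\sqrt{m_2/m_1}\qquad\text{for all but at most }m_1/\ell^2\text{ points }x\in S_1 .
\end{equation}

\emph{Step 4: counting.} Consider disjoint subsets $S_1,S_2$ of $\{|x|\le e^{3\ell}\}$ with $m_1\ge\ell^2m_2>0$. Call the pair \emph{visible} in a configuration $\omega'$ if \eqref{eq:visible} holds for some $\sigma$ supported in $S_2$, with entries in $\theta^2(\Z+i\Z)$ of modulus at most $C$. This is a property of $\omega'$ alone.

Fix $\omega'$ and $m_1$. There are at most $\exp(O(m_1/\ell))$ ways to choose $S_2$, $\sigma$ and the exceptional part of $S_1$. Since $\eta\|B'\sigma\|\lesssim\sqrt{m_2}$ by \eqref{eq:basic}, the rest of $S_1$ lies in a set of $O(\ell^{24}m_1)$ sites determined by $S_2$ and $\sigma$. It can be chosen in at most $(C\ell^{24})^{m_1}$ ways. So there are at most $\ell^{25m_1}$ visible pairs with the given $m_1$.

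By Step 3 and \eqref{eq:resample}, every fixed pair satisfies
$$\eta^{|S|}\,\PP(\text{it is a witness})\le C^{|S|}\,\PP(\text{it is visible}).$$
Taking expectations in \eqref{eq:many}, we obtain
$$\PP(L\ge\ell^{30})\le2\sum_{m_1\ge\ell^2}(C\ell^{-30})^{m_1}\ell^{25m_1},$$
which proves \eqref{eq:tail}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $z_0$, $c_x$ and $\beta$ from Proposition~\ref{prop:bright}, and $f_1,f_2$ from Lemma~\ref{lem:hom}(c). Since the $f_i$ are smooth and $G(z_0)$ is bounded, almost surely
\begin{equation}\label{eq:limit}
R^{-d}\sum_{x,y}f_1(x/R)f_2(y/R)\,c_xc_yT_{xy}(z_0)\longrightarrow F_\infty\ne0\qquad(R\to\infty).
\end{equation}
Only pairs with $|x-y|\approx R$ occur in this sum.

\emph{The choice of scale.} Let $\ell$ be large and put $\eta_*=e^{-4d\ell}$. The annuli $\{|y|\approx e^k\}$, for integers $\ell\le k\le2\ell$, have bounded overlap. By \eqref{eq:large}, one of the scales $R=e^k$ satisfies
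\begin{equation}\label{eq:bottom}
\int_\R\EE\sum_{|y|\approx R}|T_{0y}(\lambda+i\eta_*)|\,d\lambda\lesssim\ell^{-1/2}+R^d\eta_*\lesssim\ell^{-1/2}.
\end{equation}

\emph{Removing a few energies.} Let $\Sigma_x'$ be the set of $E\in\Sigma_x$ such that $\kappa_x(z)\le\ell^3$ for all $z$ with $|z-E|\le2\eta$ and $\eta_*\le\eta\le\eta_1/2$. Sites which are very good at $z$ are good throughout the disc $|z'-z|<\eta/4$. If we freeze the powers of $\eta$ in the definition of $Z$, then $h(\|Z_{xy}\|)$ is subharmonic on this disc. Hence, for all $z$ as above,
$$\kappa_x(z)\lesssim\iint_{|z'-E|<4\eta',\ \eta'\ge\eta_-}\ \sum_yh(\|Z_{xy}(z')\|)\,\frac{d\lambda'\,d\eta'}{\eta'} .$$
Integrate in $E$ and use \eqref{eq:rows}. By Markov's inequality,
$$\EE|\Sigma_x\setminus\Sigma_x'|\lesssim\ell^{-3/2}.$$
Let $c_x'=c_x$ if $w(z_0,\Sigma_x')\le2\delta$, and $c_x'=0$ otherwise. Then $\PP(c_x'\ne c_x)\to0$ as $\ell\to\infty$. Since $G(z_0)$ is bounded, \eqref{eq:limit} remains true in probability with $c'_x$ in place of $c_x$.

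\emph{Analytic weights.} Let $W_x$ be the holomorphic function in the upper half-plane with $W_x(z_0)=1$ and
$$\log|W_x(z)|=70\bigl(w(z_0,\Sigma_x')-w(z,\Sigma_x')\bigr)\log\ell .$$
Let $0\le\zeta\le1$ be a Lipschitz function which equals $1$ on $[0,\frac32]$ and $0$ on $[2,\infty)$. Put
$$\zeta_x(z)=\zeta\bigl(\dist(z,\Sigma_x')/\eta\bigr)\,\zeta(4\eta/\eta_1),\qquad\alpha_i(z)=\bigl(f_i(x/R)\,c_x'\,\zeta_x(z)W_x(z)\bigr)_{x\in\Z^d}.$$
For $\eta\ge\eta_*$ the vectors $\alpha_i(z)$ are supported in $X(z)$, and so is $\bar\partial\alpha_i(z)$ for almost every $z$. By \eqref{eq:harm}, $w(z,\Sigma_x')\ge\frac12$ wherever $\zeta_x(z)\ne1$. Consequently $\zeta_x(z_0)=1$ when $c_x'\ne0$, and
$$|\alpha_i(z)_x|\lesssim\ell^{140\delta},\qquad|\bar\partial\alpha_i(z)_x|\lesssim\eta^{-1}\ell^{140\delta-35}.$$
Note that $280\delta<\frac14$.

\emph{Cauchy's formula.} The function $F(z)=R^{-d}\alpha_1(z)^TT(z)\alpha_2(z)$ is Lipschitz on $\{\eta\ge\eta_*\}$ and supported in a fixed bounded set. Therefore
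$$F(z_0)=\frac1{2\pi i}\int_\R\frac{F(\lambda+i\eta_*)}{\lambda+i\eta_*-z_0}\,d\lambda-\frac1\pi\iint_{\eta>\eta_*}\frac{\bar\partial F(z)}{z-z_0}\,d\lambda\,d\eta .$$
By stationarity and \eqref{eq:bottom}, the first term has expected modulus $O(\ell^{1/4-1/2})$. The vectors $\alpha_i$ have $O(R^d)$ nonzero entries, and $T_{xy}$ is holomorphic near the points where both sites are very good. Hence Proposition~\ref{prop:norm} gives
$$\EE|\bar\partial F(z)|\lesssim\eta^{-1}\ell^{1/4-35}\,\EE\|T_{XX}\|\lesssim\eta^{-1}\ell^{-4}.$$
So the second term has expected modulus $O(\ell^{-3})$. Thus $\EE|F(z_0)|\to0$ as $\ell\to\infty$. But $F(z_0)\to F_\infty\ne0$ in probability. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We work in the original coordinates. The space $\cH\ominus\mathcal E$ consists of the gradients of potentials vanishing on $\Gamma$, and it is invariant under multiplication by $1_\Omega$. Hence $K^*$ is the restriction of $1-2\Pi1_\Omega\Pi$ to the invariant subspace $\mathcal E$. Theorem~\ref{thm:A} excludes all eigenvalues except $0$ and $\pm1$. An eigenvector for $-1$ vanishes outside $\Omega$ and has a potential which is harmonic in $\Omega$, so it is zero.

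Let $u\ne0$ be the field of a smooth charge of total mass zero on one inclusion. It is orthogonal to $\ker(K^*-1)$, since the potentials in this kernel are constant on that inclusion. Suppose that $K^*u=0$. The field $u$ is smooth across the boundary of any other inclusion, so its normal component must vanish there. Then $u$ vanishes in that inclusion, and by unique continuation and the maximum principle it vanishes everywhere. This is false, so $u$ has a nonzero component in the continuous subspace.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{The hypotheses}
Assumption (H2) was used only in Lemma~\ref{lem:simple} and Proposition~\ref{prop:bright}. It guarantees that eigenvalues move and are simple, and that the resonances radiate as dipoles. Families with finitely many parameters, such as balls of random radius, would need another argument for these facts.

At $\epsilon_r=-1$ the transmission problem is not elliptic, and we lack the boundary regularity required for Hopf's lemma. We have not decided whether $0$ can be an eigenvalue of $K^*$ with positive probability.

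\subsection{Open problems}
Our method does not distinguish absolutely continuous from singular continuous spectrum. For a corner, the latter is absent \cite{Per}. For dilute random arrays, the sparse hierarchy of resonances described in \cite{Lev} suggests that it is present.

It would also be interesting to treat random arrays of inclusions with corners, where energy can escape both into the vertices and to infinity. The limiting absorption principle of \cite{Per} is the natural replacement for the compactness used in Lemma~\ref{lem:local}.

\end{document}
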